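\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmrk}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\cas}{\mathrm{cas}}

\begin{document}
\title{Cascade Codes Are Optimal Among All Exact Repair Codes for Large $d$, and Within a Factor of Two in Redundancy for All $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cascade codes give the best known storage-bandwidth tradeoff for $(n,k,d)$ exact repair regenerating codes, and Elyasi and Mohajer conjectured that this tradeoff is optimal. The conjecture was recently proved for $k=d$. In this work we consider $k<d$ and allow arbitrary, possibly nonlinear, codes. We prove that \emph{i}) each of the $k$ cascade codes is exactly optimal once $d\ge k+2k^2(1+\ln k)^2$; \emph{ii}) for all parameters, no code has less than half the redundancy of cascade codes, where redundancy is the storage of $k$ nodes minus the file size; and \emph{iii}) for fixed $k$, this ratio is $1-O(1/d)$ along the entire tradeoff. The results extend to error resilient codes. The proofs use a genie that works in rounds, with a different number of helpers in each round, and always reveals first the data that serves the most repairs. Exact optimality of space sharing between cascade codes, and of the codes themselves for smaller $d$, is not proved.
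\end{abstract}

\section{Introduction}

A distributed storage system keeps a file on $n$ nodes, any of which may be lost. Its two main costs are the space used on each node and the traffic needed to rebuild a lost node. In a regenerating code \cite{Dimakis}, each node stores $\alpha$ units and any $k$ nodes determine a file of size $F$. A lost node is rebuilt by downloading $\beta$ units from each of any $d$ \emph{helpers}. Every such code obeys the cut-set bound
\begin{align}\label{eq_cut}
F\le\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\end{align}
The two ends of this tradeoff are the \emph{minimum storage} (MSR) point $\alpha=(d-k+1)\beta$ and the \emph{minimum bandwidth} (MBR) point $\alpha=d\beta$.

Under \emph{exact repair}, the rebuilt node must equal the lost one. Then (\ref{eq_cut}) is attained at both ends \cite{PM,Cascade}, but not in general between them \cite{Tian433,Sasidharan}. The best known constructions are the cascade codes of Elyasi and Mohajer \cite{Cascade} and the moulin codes of Duursma, Li and Wang \cite{Moulin}, which have the same parameters. For each $(n,k,d)$ there are $k$ cascade codes, indexed by a \emph{mode} $\mu$. Mode $1$ is an MBR code and mode $k$ is an MSR code. It is conjectured in \cite{Cascade} that these codes, with space sharing, give the optimal tradeoff. Tian \cite{Tian26} recently proved this for $k=d$.

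In this work we consider $k<d$, with no linearity assumption. We show that no code improves on a cascade code when $d$ exceeds an explicit polynomial in $k$. We also bound what any code can gain, at every point of the tradeoff and for all parameters.

Our converse has a parallel in the bandwidth adaptive codes of Mahdaviani, Khisti and Mohajer \cite{BAER}: the number of helpers need not stay fixed, and a repair can be resolved in rounds. The results are stated in Section \ref{Sec_Main}, after a review of related works and the model.

\section{Background and Related Works}

\subsection{Background on Exact Repair Outer Bounds}

Tian \cite{Tian433} separated exact repair from the cut-set bound by solving the $(4,3,3)$ case. Sasidharan \emph{et al.} \cite{Sasidharan} established a gap for general parameters and solved the case $k=3$, $n=d+1$. Further bounds for general parameters are due to Mohajer and Tandon \cite{MT} and Duursma \cite{Duursma}. For linear codes with $k=d=n-1$, the tradeoff was found in \cite{PK,EMT,Duursma}. Cascade codes of modes $1$, $k-1$ and $k$ meet (\ref{eq_cut}) \cite{Cascade}. To our knowledge, for $k<d$ no published bound matches the modes $3\le\mu\le k-2$, or comes within an absolute constant of the cascade redundancy for all parameters.

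The closest work is \cite{Tian26}. It combines an ordered repair bound of Duursma \cite{Duursma} with conditional copies, in the sense of Zhang and Yeung \cite{ZY}, and then conditions the whole code on these copies. We use both devices. The argument in \cite{Tian26} bounds the total size of the repair messages. For $k<d$ we also need to bound how much the messages that one helper sends to different nodes \emph{overlap}. Lemma \ref{Lem_Peel} does this, and it is the main new tool.

\subsection{Background on Adaptive Repair and Genie-Aided Bounds}

The work \cite{BAER} determines the MBR capacity when the number of helpers is flexible and some nodes are adversarial. Its converse adds a genie and picks the number of helpers separately for each term of the cut. Its second coding scheme repairs in iterations, each of which removes the symbols it resolves and passes the rest to the next.

Our genie is organized in the same way, although the inequalities are different. In Section \ref{Sec_Exact}, each round has one active helper fewer than the last and inherits whatever was left unresolved. In Section \ref{Sec_Asym}, the number of active helpers is optimized separately for each round. We use the test-group decoder of \cite{BAER} directly for error resilience.

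Some other ingredients are classical. Our measure of overlap is a Gray--Wyner functional \cite{GW}, closely related to entropic Brascamp--Lieb inequalities \cite{CCE}. Removing the densest part first imitates the principal partition of a polymatroid \cite{Fujishige}. The fact that a locally generated public message cannot increase total correlation is standard in secret key agreement \cite{CMS}.

\section{Model and Results}

\subsection{Model}

Throughout, $2\le k\le d<n$, all random variables are finite, and
\begin{align}
s=d-k+1,\qquad h_j=1+\tfrac12+\dots+\tfrac1j.\nonumber
\end{align}

\begin{defn}[Exact Repair Code]
A code with parameters $(\alpha,\beta,F)$ consists of a file $\Phi$ with $H(\Phi)=F$, and functions $W_1,\dots,W_n$ of $\Phi$ with $H(W_i)\le\alpha$, any $k$ of which determine $\Phi$. For every node $j$ and every set of $d$ other nodes, each helper $i$ has a message which is a function of $W_i$ and has entropy at most $\beta$. These $d$ messages determine $W_j$.
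\end{defn}

The messages may depend on the helper set. In all converse proofs we keep only $d+1$ nodes. The message from $i$ to $j$ is then well defined, and we denote it by $S_{ij}$. Exactly $s$ of the retained nodes lie outside any set of $k$ of them.

\begin{defn}[Excess and Redundancy]
The \emph{excess} and the \emph{redundancy} of a code are
\begin{align}
E=\alpha-s\beta,\qquad D=k\alpha-F.\nonumber
\end{align}
Let $F^*(\alpha,\beta)$ be the supremum of $F/N$ over all $N>0$ and all codes with parameters $(N\alpha,N\beta,F)$. Let $F_{\cas}(\alpha,\beta)$ be the same supremum over space sharing among cascade codes. We write $D^*=k\alpha-F^*$ and $D_{\cas}=k\alpha-F_{\cas}$.
\end{defn}

Both $E$ and $D$ vanish at the MSR point, and $0\le D^*\le D_{\cas}$. By \cite[Theorem 1]{Cascade}, for all $(n,k,d)$ and $1\le\mu\le k$ there is a code with
\begin{align}
\alpha(\mu)=\sum_{i=0}^{\mu}(d-k)^{\mu-i}\binom ki,\quad
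\beta(\mu)=\sum_{i=1}^{\mu}(d-k)^{\mu-i}\binom{k-1}{i-1},\quad
F(\mu)=k\alpha(\mu)-\binom k{\mu+1}.\nonumber
\end{align}
Its repair messages do not depend on the helper set. For $\mu\le k-1$ we have
\begin{align}\label{eq_casc}
E(\mu)=\binom{k-1}{\mu},\qquad D(\mu)=\frac{kE(\mu)}{\mu+1},\qquad
\beta(\mu)=\sum_{p=0}^{\mu-1}s^p\binom{k-2-p}{\mu-1-p}.
\end{align}
Indeed, $\alpha(\mu)$ and $\beta(\mu)$ are the coefficients of $x^\mu$ in $(1+x)^k/(1-(s-1)x)$ and $x(1+x)^{k-1}/(1-(s-1)x)$. This gives the first two identities. It also shows that $\beta(\mu)$ for the value $k$ equals $\alpha(\mu-1)$ for the value $k-1$, with the same $s$. Iterating this with the first identity gives the third.

\subsection{Main Results}\label{Sec_Main}

The first theorem establishes the optimality of the cascade codes themselves.

\begin{thm}\label{Thm_Exact}
Let $1\le\mu\le k-1$ and $s\ge2k\mu h_\mu^2$. There are explicit constants $B_0>A_0>0$ such that every exact repair code satisfies
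\begin{align}\label{eq_main}
\beta\ge A_0\,kE-B_0D,
\end{align}
with equality for the cascade code of mode $\mu$. Hence $F^*(\alpha(\mu),\beta(\mu))=F(\mu)$, and neither $\alpha$ nor $\beta$ can be lowered with the other two parameters fixed. In particular, all $k$ cascade codes are optimal for every $n$ when $d\ge k+2k^2(1+\ln k)^2$.
\end{thm}

The proof is given in Section \ref{Sec_Exact}. The next two theorems, proved in Section \ref{Sec_All}, cover the whole tradeoff.

\begin{thm}\label{Thm_Two}
For all $(n,k,d)$ and all $(\alpha,\beta)$, we have $D^*\ge D_{\cas}/2$.
\end{thm}

\begin{thm}\label{Thm_Asym}
For all $(n,k,d)$ and all $(\alpha,\beta)$, we have $D^*\ge\left(1-2^{2k+1}/s\right)D_{\cas}$.
\end{thm}

For comparison, if $\mu\ge2$ and $s$ is large, then (\ref{eq_cut}) gives only $D\ge E$ at mode $\mu$. This is smaller than $D(\mu)$ by the unbounded factor $k/(\mu+1)$.

A code is \emph{$b$-error resilient} if reconstruction and repair give the correct output for every file, even when up to $b$ of the contacted nodes send arbitrary data \cite{BAER}.

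\begin{cor}\label{Cor_Err}
Let $k\ge2b+2$. Theorems \ref{Thm_Exact}--\ref{Thm_Asym} hold for $b$-error resilient codes, with $k$ and $d$ replaced by $k-2b$ and $d-2b$ in all formulas.
\end{cor}

\begin{rmrk}
These results do not prove the full conjecture. Theorem \ref{Thm_Exact} needs large $d$. Between consecutive cascade codes, Theorems \ref{Thm_Two} and \ref{Thm_Asym} give only approximate optimality.
\end{rmrk}

\section{The Peeling Genie}

\subsection{Notations and Preliminaries}

Fix a set $\mathcal B$ of $m$ \emph{active} nodes. In this section all node indices range over $\mathcal B$, and $S_{\mathcal B\to j}=(S_{ij})_{i\in\mathcal B\setminus\{j\}}$. Put $X_{ij}=S_{ij}$ for $i\ne j$, and $X_{jj}=W_j$. We say that $G'$ \emph{refines} $G$ if $G$ is a function of $G'$. For side information $G$, define
\begin{align}
T(G)&=\sum_iH(W_i|G)-H(W_{\mathcal B}|G),\nonumber\\
R(G)&=\sum_j\Big[\sum_iH(X_{ij}|G)-H\big((X_{ij})_i\,\big|\,G\big)\Big].\nonumber
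\end{align}
For a linear code, $T$ counts the independent parity checks among the active nodes. The quantity $R$ counts each check once for every repair in which it is visible.

A \emph{local message at node $i$} is a variable $U$ which, given $(W_i,G)$, is independent of everything defined so far. We associate four numbers with it:
\begin{align}
c=I(W_i;U|G),\quad o=\sum_{j\ne i}I(S_{ij};U|G),\quad
y=\sum_{i'\ne i}I(W_{i'};U|G),\quad z=\sum_{i'\ne i}\sum_{j\ne i'}I(S_{i'j};U|G).\nonumber
\end{align}
Here $c$ and $o$ are the \emph{cost} and the \emph{overlap} at node $i$, while $y$ and $z$ measure what leaks to the other nodes.

\begin{defn}[Saturation]
We call $G$ \emph{$(t,\eta)$-saturated} if, for every node $i$ and every variable $U$,
\begin{align}\label{eq_sat}
\sum_{j\ne i}I(S_{ij};U|G)\le t\,I(W_i;U|G)+\eta.
\end{align}
\end{defn}

Both sides of (\ref{eq_sat}) depend only on the law of $(W_i,G,U)$. So if some $U$ violates it, then a local message does too.

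\begin{lem}\label{Lem_Local}
For a local message $U$, we have $T(G)-T(G,U)=y$ and $R(G)-R(G,U)\le y+z$. If $G$ is $(t,\eta)$-saturated, then $R(G)\le(t+1)T(G)+m\eta$.
\end{lem}

\begin{proof}
Since $U$ is local at $i$, we have $I(W_{\mathcal B};U|G)=c$, so $T$ drops by $(c+y)-c$. The $j$-th term of $R$ drops by
\begin{align}
\sum_{i'}I(X_{i'j};U|G)-I\big((X_{i'j})_{i'};U\,\big|\,G\big)\le\sum_{i'\ne i}I(X_{i'j};U|G).\nonumber
\end{align}
Summing over $j$ gives $y+z$. For the last claim, order the nodes, and let $W_{>i}$ denote the contents of the active nodes after $i$. By the chain rule, $T(G)=\sum_iI(W_i;W_{>i}|G)$ and $R(G)\le\sum_{i,j}I(X_{ij};W_{>i}|G)$. Now apply (\ref{eq_sat}) at node $i$ with $U=W_{>i}$.
\end{proof}

\subsection{The Peeling Procedure}

The genie starts with side information $Z'$. It publishes local messages in decreasing order of overlap per unit cost, as in Algorithm \ref{Alg}. Every message lowers $\sum_{i\ne j}H(S_{ij}|G)$ by more than $\eta$, so the procedure terminates. The variable $G_\ell$ is $(t_\ell,\eta)$-saturated.

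\begin{algorithm}
\caption{The peeling genie}\label{Alg}
\begin{algorithmic}[1]
\State Input: $\mathcal B$, $Z'$, reals $w>1$, $0\le\sigma\le w-1$, $\eta>0$, and an integer $N\ge1$.
\State $G\gets Z'$, and $\delta\gets(2w-2-\sigma)/N$.
\For{$\ell=0,\dots,N$}
\State $t_\ell\gets2w-2-\ell\delta$.
\While{some active node has a local message $U$ with $o>t_\ell c+\eta$}
\State $G\gets(G,U)$.
\EndWhile
\State $G_\ell\gets G$.
\EndFor
\State Output $G_N$.
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{Lem_Peel}
Let $Z'$ refine $Z$, and put
\begin{align}\label{eq_erho}
e=\sum_j\big[H(W_j|Z)-H(W_j|S_{\mathcal B\to j},Z')\big],\qquad
\rho=\sum_iH(W_i|Z)-H(W_{\mathcal B}|Z').
\end{align}
For any $w>1$, $0\le\sigma\le w-1$ and $\varepsilon>0$, there is a variable $G$ refining $Z'$ such that
\begin{align}\label{eq_peel}
\sum_{i\ne j}I(S_{ij};G|Z)-\sigma\sum_iI(W_i;G|Z)\ \ge\ (2w-1-\sigma)e-w^2\rho+(w-1-\sigma)^2\,T(G)-\varepsilon.
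\end{align}
\end{lem}

The proof is provided in Appendix \ref{App_Peel}. It rests on two observations. First, by Lemma \ref{Lem_Local}, repair relations disappear only through leakage, and this leakage itself counts toward the left side of (\ref{eq_peel}). Second, the relations that repair a node cannot disappear before a matching amount of that node has been revealed.

\begin{example}
Let $w$ nodes store uniform bits that sum to zero, and let each node send its bit for every repair. With $Z$ and $Z'$ constant, we have $e=w$ and $\rho=1$. Revealing all the bits gives $T(G)=0$, and both sides of (\ref{eq_peel}) equal $w(w-1-\sigma)$, apart from $\varepsilon$.
\end{example}

\section{Optimality of the Cascade Codes}\label{Sec_Exact}

Fix $\mu$ as in Theorem \ref{Thm_Exact}, and let $u=\mu+1$. The genie works in rounds $p=0,\dots,u-2$. Round $p$ uses
\begin{align}
m=k-p,\qquad w=u-p.\nonumber
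\end{align}

\subsection{The Coefficients}

Set $A_{u-1}=B_{u-1}=0$. For $p=u-2,\dots,0$, define
\begin{align}
\gamma_p&=\frac{1+s(m-1)A_{p+1}}{m(m-1)},&
\sigma_p&=\frac{(m-1)A_{p+1}+sB_{p+1}}{m\gamma_p},&
\kappa_p&=\frac{B_{p+1}}{\gamma_p},\nonumber\\
A_p&=\gamma_p(2w-1)-\frac{sB_{p+1}}m,&
B_p&=\gamma_pw^2.\label{eq_coef}
\end{align}

\begin{lem}\label{Lem_Coef}
For $0\le p\le u-2$ we have $B_p>A_p>0$, and $uA_0-B_0=\beta(\mu)/\binom ku$. If $s\ge2k\mu h_\mu^2$, then also
\begin{align}\label{eq_cond}
0\le\sigma_p\le w-1,\qquad\kappa_p\le(w-1-\sigma_p)^2.
\end{align}
\end{lem}

The proof is provided in Appendix \ref{App_Coef}. The size of $s$ is used only through (\ref{eq_cond}).

\subsection{The Rounds}

A \emph{chain of length $p$} is a tuple $\tau=(K;x_1,\dots,x_p)$, where $K$ is a set of $k$ nodes and the $x_q$ are distinct elements of $K$. Its active set is $\mathcal B_\tau=K\setminus\{x_1,\dots,x_p\}$. We write $\tau^-$ for the chain with $x_p$ removed. For $p\ge1$ and $l\notin K$, define
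\begin{align}
\tau_l=\big((K\setminus\{x_1\})\cup\{l\};\,x_2,\dots,x_p\big).\nonumber
\end{align}
This chain has length $p-1$, and its active set is $\mathcal B_\tau\cup\{l\}$. So the outside helper $l$ of $\tau$ is an active node of $\tau_l$. For $p\ge2$ we have $(\tau^-)_l=(\tau_l)^-$.

By induction on $p$, we construct variables $G_\tau$ and $V_{\tau,l}$, $l\notin K$, jointly distributed with the file. The variable $G_\tau$ will refine $G_{\tau^-}$, $W_{x_p}$ and all the $V_{\tau,l}$. For $p=0$, we take $G_{\tau^-}$ and $V_{\tau,l}$ to be constant, and set $Z=Z'$ constant. For $p\ge1$ we proceed as follows.
\begin{itemize}
\item Each $l\notin K$ imitates what it saw as an active node of $\tau_l$. That is, $V_{\tau,l}$ is drawn from the conditional law of $G_{\tau_l}$ given $(W_l,G_{(\tau_l)^-})$, evaluated at $(W_l,V_{\tau^-,l})$. These draws are independent given $(\Phi,G_{\tau^-})$. By induction, $(W_l,V_{\tau^-,l},V_{\tau,l})$ has the same law as $(W_l,G_{(\tau_l)^-},G_{\tau_l})$.
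\item We set $Z=G_{\tau^-}$ and $Z'=\big(Z,W_{x_p},(V_{\tau,l})_{l\notin K}\big)$.
\end{itemize}
In both cases, $G_\tau$ is the variable given by Lemma \ref{Lem_Peel} for the active set $\mathcal B_\tau$, with $w=u-p$ and $\sigma=\sigma_p$.

Let $\bar\alpha_p$, $\bar\beta_p$ and $T_p$ be the averages of $H(W_i|G_\tau)$, $H(S_{ij}|G_\tau)$ and $T(G_\tau)$. Here $\tau$ is a uniform chain of length $p$, and $i\ne j$ are uniform in $\mathcal B_\tau$. Let $\bar\alpha_{-1}\le\alpha$ and $\bar\beta_{-1}\le\beta$ be the unconditional averages. Define
\begin{align}
e_p=(k-p)(\bar\alpha_{p-1}-s\bar\beta_{p-1}),\qquad
\rho_0=k\bar\alpha_{-1}-F,\qquad
\rho_p=T_{p-1}+s(\bar\alpha_{p-2}-\bar\alpha_{p-1})\quad(p\ge1).\nonumber
\end{align}

\begin{lem}\label{Lem_Round}
Assume (\ref{eq_cond}). For $0\le p\le u-2$,
\begin{align}\label{eq_round}
m(m-1)(\bar\beta_{p-1}-\bar\beta_p)-\sigma_pm(\bar\alpha_{p-1}-\bar\alpha_p)-\kappa_pT_p\ \ge\ (2w-1-\sigma_p)e_p-w^2\rho_p-\varepsilon.
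\end{align}
\end{lem}

\begin{proof}
We average (\ref{eq_peel}) over $\tau$. Since $T_p\ge0$ and (\ref{eq_cond}) holds, it suffices to show that $e$ averages to at least $e_p$, and $\rho$ to at most $\rho_p$.

We use two counting facts for $p\ge1$. First, if $\tau$ and the active nodes $i,j$ are uniform, then $(\tau^-,i,j)$ is a uniform chain of length $p-1$ with a uniform pair of its active nodes. Second, the map $(\tau,l)\mapsto(\tau_l,l)$ is $s$-to-one onto the pairs formed by a chain of length $p-1$ and one of its active nodes. The $s$ preimages correspond to the choices of $x_1$.

The variable $Z'$ determines $W_{x_1},\dots,W_{x_p}$. Hence exact repair gives
\begin{align}
H(W_j|S_{\mathcal B_\tau\to j},Z')\le\sum_{l\notin K}H(S_{lj}|V_{\tau,l}).\nonumber
\end{align}
For $p\ge1$, each term equals $H(S_{lj}|G_{\tau_l})$, so it averages to $\bar\beta_{p-1}$. The same average holds for $p=0$. Since $H(W_j|Z)$ averages to $\bar\alpha_{p-1}$, the claim for $e$ follows.

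For $p=0$ we have $\rho=\sum_{i\in K}H(W_i)-F$, which averages to $\rho_0$. For $p\ge1$, write $V=(V_{\tau,l})_{l\notin K}$. Then
\begin{align}
\rho=\Big[\sum_{i\in\mathcal B_\tau}H(W_i|Z)-H(W_{\mathcal B_\tau}|Z,W_{x_p})\Big]+I(W_{\mathcal B_\tau};V|Z,W_{x_p}).\nonumber
\end{align}
The bracket equals $T(G_{\tau^-})$, computed for the active set $\mathcal B_{\tau^-}$. The last term is at most
\begin{align}
H(V|Z)-H(V|Z,\Phi)\le\sum_{l\notin K}\big[H(V_{\tau,l}|V_{\tau^-,l})-H(V_{\tau,l}|W_l,V_{\tau^-,l})\big]
=\sum_{l\notin K}I(W_l;G_{\tau_l}|G_{(\tau_l)^-}).\nonumber
\end{align}
This averages to $s(\bar\alpha_{p-2}-\bar\alpha_{p-1})$.
\end{proof}

\subsection{Combining the Rounds}

\begin{proof}[Proof of Theorem \ref{Thm_Exact}]
We show by downward induction on $p$ that
\begin{align}\label{eq_ind}
\bar\beta_{p-1}\ge A_pe_p-B_p\rho_p-O(\varepsilon).
\end{align}
For $p=u-1$ this says $\bar\beta_{u-2}\ge0$. Suppose it holds for $p+1$, and put $c=\bar\alpha_{p-1}-\bar\alpha_p$ and $\omega=\bar\beta_{p-1}-\bar\beta_p$. By definition,
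\begin{align}
e_{p+1}=(m-1)\Big(\frac{e_p}m-c+s\omega\Big),\qquad\rho_{p+1}=T_p+sc.\nonumber
\end{align}
Therefore, omitting $O(\varepsilon)$ terms,
\begin{align}
\bar\beta_{p-1}&\ge\omega+A_{p+1}e_{p+1}-B_{p+1}\rho_{p+1}\nonumber\\
&=\gamma_p\big[m(m-1)\omega-\sigma_pmc-\kappa_pT_p\big]+\frac{m-1}mA_{p+1}e_p\nonumber\\
&\ge\Big[\gamma_p(2w-1-\sigma_p)+\frac{m-1}mA_{p+1}\Big]e_p-\gamma_pw^2\rho_p\nonumber\\
&=A_pe_p-B_p\rho_p,\nonumber
\end{align}
where we used (\ref{eq_round}) and (\ref{eq_coef}). This proves (\ref{eq_ind}).

Take $p=0$ and let $\varepsilon\to0$. We obtain
\begin{align}
B_0F\le(1+skA_0)\bar\beta_{-1}+k(B_0-A_0)\bar\alpha_{-1}.\nonumber
\end{align}
All coefficients are positive, so the averages may be replaced by $\beta$ and $\alpha$. This is (\ref{eq_main}), and the positivity also shows that neither cost can be lowered when equality holds. The cascade code has $kE=uD$ and $D=\binom ku$, so it attains equality by Lemma \ref{Lem_Coef}. The last assertion follows from $h_\mu\le1+\ln k$ and the fact that mode $k$ has $F=k\alpha$.
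\end{proof}

\begin{example}
Let $k=4$ and $\mu=2$. Then $A_1=1/2$ and $B_1=2/3$, so that $\sigma_0=(9+4s)/(2+3s)$ and $\kappa_0=16/(2+3s)$. Condition (\ref{eq_cond}) holds for $s\ge18$, and (\ref{eq_main}) reads
\begin{align}
\beta\ge\frac{10+11s}6\,E-\frac{6+9s}8\,D.\nonumber
\end{align}
The cascade code has $(E,D,\beta)=(3,4,s+2)$ and attains equality.
\end{example}

\section{Bounds for the Entire Tradeoff}\label{Sec_All}

\subsection{Notations and Preliminaries}

Let $g(\mu)=\beta(\mu)/E(\mu)$ for $1\le\mu\le k-1$. The bound (\ref{eq_cut}) gives $D^*=D_{\cas}$ in three regions.
\begin{itemize}
\item If $E\le0$, then mode $k$ attains $D=0$.
\item If $E>0$ and $\beta\ge g(k-1)E$, then a mixture of modes $k-1$ and $k$ attains $D=E$.
\item If $\beta\le g(1)E$, that is, $\alpha\ge d\beta$, then mode $1$ attains (\ref{eq_cut}).
\end{itemize}
So we may assume that $E>0$ and $g(\mu-1)E\le\beta\le g(\mu)E$ for some $2\le\mu\le k-1$. Then $(\alpha,\beta)$ is a combination of modes $\mu-1$ and $\mu$ with weights $\xi_1,\xi_2\ge0$. By (\ref{eq_casc}), the redundancy $D_\xi\ge D_{\cas}$ of this mixture satisfies
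\begin{align}\label{eq_mix}
D_\xi=\xi_1\binom k\mu+\xi_2\binom k{\mu+1},\qquad kE-\mu D_\xi=\xi_2\binom k{\mu+1}.
\end{align}

Fix any code with these $\alpha$ and $\beta$. For $\theta\ge0$ and $0\le m\le k-1$, let $P_\theta(m)$ be the average, over a node $l$ and a set $\mathcal A$ of $m$ other nodes, of
\begin{align}\label{eq_P}
\sup_U\Big[\sum_{j\in\mathcal A}I(S_{lj};U)-\theta I(W_l;U)\Big].
\end{align}
Note that $P_\theta(m)\ge0$, that $P_0(m)\le m\beta$, and that $P_\theta(m)=0$ for $m\le\theta$.

\begin{lem}\label{Lem_Outside}
Let $\theta\ge1$, $1\le m\le k$ and $\varepsilon>0$. Draw a $k$-set $K$, an $m$-set $\mathcal B\subseteq K$, and a set $\mathcal A\subseteq\mathcal B$ of size $m'=\min\{m,k-1\}$ uniformly. For each draw there is a $Z'$ such that, with $Z$ constant in (\ref{eq_erho}), the average of $e-\theta\rho$ is at least
\begin{align}
mE-\theta D+sP_\theta(m')-\varepsilon.\nonumber
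\end{align}
\end{lem}

\begin{proof}
For $l\notin K$, let $V_l$ be generated from $W_l$ by a channel within $\varepsilon/s$ of the supremum (\ref{eq_P}), independently for different $l$. Let $Z'=(W_{K\setminus\mathcal B},(V_l)_l)$. Exact repair gives
\begin{align}
e\ge\sum_{j\in\mathcal B}\Big[H(W_j)-\sum_{l\notin K}H(S_{lj})\Big]+\sum_{l\notin K}\sum_{j\in\mathcal A}I(S_{lj};V_l).\nonumber
\end{align}
Since $H(W_K)=F$, we also have
\begin{align}
\rho\le\sum_{i\in K}H(W_i)-F+\sum_{l\notin K}I(W_l;V_l).\nonumber
\end{align}
In the resulting bound on $e-\theta\rho$, every $H(W_i)$ and $H(S_{lj})$ has a nonpositive coefficient. We replace them by $\alpha$ and $\beta$, and take the average.
\end{proof}

\subsection{The Factor of Two}

\begin{proof}[Proof of Theorem \ref{Thm_Two}]
By (\ref{eq_mix}) we have $D_{\cas}\le kE/\mu$, so it suffices to show that $D\ge kE/(2\mu)$. Suppose not. Then there is a real $w_0>\mu+1$ such that the numbers $w_j=w_0+j$ satisfy $w_jD\le kE$ for $0\le j\le\mu-1$.

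Apply Lemmas \ref{Lem_Peel} and \ref{Lem_Outside} with $\mathcal B=K$. The left side of (\ref{eq_peel}) averages to at most $kP_\sigma(k-1)$. So, for $0\le\sigma\le w-1$ and $\theta=w^2/(2w-1-\sigma)\ge1$,
\begin{align}\label{eq_rec}
kP_\sigma(k-1)\ge(2w-1-\sigma)\big[kE-\theta D+sP_\theta(k-1)\big].
\end{align}
Define $\delta_0=w_0-1$ and $1/\delta_{j+1}=1/\delta_j+1/w_j$, and let $\theta_j=w_j-1-\delta_j$. Then $\theta_0=0$. For $w=w_j$ and $\sigma=\theta_j$, we have
\begin{align}
2w-1-\sigma=\frac{w_j\delta_j}{\delta_{j+1}},\qquad\theta=w_j-\delta_{j+1}=\theta_{j+1},\qquad kE-\theta D\ge\frac{kE\,\delta_{j+1}}{w_j}.\nonumber
\end{align}
With $Q_j=P_{\theta_j}(k-1)/\delta_j$, inequality (\ref{eq_rec}) becomes $Q_j\ge E+(sw_j/k)Q_{j+1}$ for $0\le j\le\mu-1$. Since $Q_\mu\ge0$ and $(k-1)\beta\ge\delta_0Q_0$, we get
\begin{align}
\frac\beta E\ge\frac{w_0-1}{k-1}\sum_{p=0}^{\mu-1}\Big(\frac{sw_0}k\Big)^p>\frac\mu{k-1}\sum_{p=0}^{\mu-1}\Big(\frac{s(\mu+1)}k\Big)^p.\nonumber
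\end{align}
On the other hand, (\ref{eq_casc}) gives
\begin{align}
g(\mu)=\sum_{p=0}^{\mu-1}s^p\prod_{i=0}^p\frac{\mu-i}{k-1-i},\nonumber
\end{align}
and each fraction here is at most $\mu/(k-1)\le(\mu+1)/k$. Hence $\beta>g(\mu)E$, which is a contradiction.
\end{proof}

\subsection{Choosing the Number of Helpers in Each Round}\label{Sec_Asym}

\begin{proof}[Proof of Theorem \ref{Thm_Asym}]
Take $\mathcal B$ and $Z'$ from Lemma \ref{Lem_Outside} with $\theta=t+1$, where $t\ge0$ is an integer. Order $\mathcal B$ uniformly at random, and put $U_i=(W_{>i},Z')$. Then $\sum_iI(W_i;U_i)=\rho$. We now use the ordered repair bound of \cite{Duursma,Tian26}. For each $j$, the chain rule gives
\begin{align}
\sum_{i<j}I(S_{ij};U_i)\ge I\big((S_{ij})_{i<j};W_j\,\big|\,W_{>j},Z'\big)\ge H(W_j|W_{>j},Z')-H(W_j|S_{\mathcal B\to j},Z').\nonumber
\end{align}
Summing over $j$ yields $\sum_{i<j}I(S_{ij};U_i)\ge e-\rho$. The nodes of $\mathcal B$ have $0,1,\dots,m-1$ later nodes, respectively, so
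\begin{align}\label{eq_win}
\sum_{a=0}^{m-1}P_t(a)\ge mE-(t+1)D+sP_{t+1}(\min\{m,k-1\}).
\end{align}

For $0\le t\le k-2$, let
\begin{align}
\zeta_t=\max_{t+1\le a\le k-1}P_t(a)\Big/\binom a{t+1}.\nonumber
\end{align}
Then $\zeta_0\le\beta$, and the left side of (\ref{eq_win}) is at most $\binom m{t+2}\zeta_t$. For $t\le\mu-2$, we choose $m$ to attain the maximum in $\zeta_{t+1}$. For $t=\mu-1$, we choose $m=k$. This gives
\begin{align}
\zeta_t\ge s\zeta_{t+1}-(t+1)D\quad(t\le\mu-2),\qquad\zeta_{\mu-1}\ge(kE-\mu D)\Big/\binom k{\mu+1}.\nonumber
\end{align}
Consequently,
\begin{align}
kE-\mu D\le\binom k{\mu+1}\Big(\frac\beta{s^{\mu-1}}+\frac{k^2D}s\Big).\nonumber
\end{align}
By (\ref{eq_casc}), $\beta(\mu-1)\le2^ks^{\mu-2}$ and $\beta(\mu)\le s^{\mu-1}+2^ks^{\mu-2}$. Since $\xi_1+\xi_2\le D_\xi$, it follows that $\beta/s^{\mu-1}\le\xi_2+2^kD_\xi/s$. We may assume $D\le D_\xi$. Then (\ref{eq_mix}) gives
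\begin{align}
\mu(D_\xi-D)\le2^k(2^k+k^2)D_\xi/s.\nonumber
\end{align}
The theorem follows from $\mu\ge2$ and $k^2\le2^{k+1}$.
\end{proof}

\subsection{Error Resilient Codes}

\begin{proof}[Proof of Corollary \ref{Cor_Err}]
In a $b$-error resilient code, any $k-2b$ nodes determine the file, and any $d-2b$ of the $d$ repair messages determine the lost node \cite{Pawar}, \cite[Lemma 5]{BAER}. Otherwise, $b$ errors applied to each of two files would produce the same received data but require different outputs. Keep $d-2b+1$ nodes, and complete each helper set with $2b$ further nodes whose messages are ignored. The result is an exact repair code for $(k-2b,d-2b)$, so our converses apply.

For achievability, take a cascade code for $(n,k-2b,d-2b)$ with the test-group decoder of \cite{BAER}. This decoder accepts a group of $d-b$ helpers if all its subsets of size $d-2b$ repair to the same value. These repairs are defined because the messages do not depend on the helper set. A group of honest helpers passes the test. Every group contains an honest subset, so the accepted value is correct. Reconstruction works in the same way, with $k$ in place of $d$.
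\end{proof}

\subsection{Discussions}

Two losses separate these results from the full conjecture. First, Lemma \ref{Lem_Peel} is a tangent bound. It is tight when all parity checks involve $w$ nodes, but not for a mixture of two sizes, and space sharing produces such mixtures. Second, the rounds in Section \ref{Sec_Exact} pay the full price $\kappa_p$ for the correlation left unresolved, and our bound on this price is small enough only for large $s$.

\section{Conclusion}

We studied the optimality of cascade codes among all exact repair codes with $k<d$. For each $k$, every cascade code is optimal for all but finitely many $d$. For all parameters, their redundancy is within a factor of two of the optimum, and this factor tends to one as $d$ grows. The same statements hold in the presence of adversarial nodes. We leave open the exact characterization of the entire tradeoff for all $k<d$.

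\appendices
\section{Proof of Lemma \ref{Lem_Peel}}\label{App_Peel}

Run Algorithm \ref{Alg} and let $G=G_N$. Let $c_\ell,o_\ell,y_\ell,z_\ell$ be the sums of $c,o,y,z$ over the messages of phase $\ell$. We count the passage from $Z$ to $Z'$ as leakage in phase $0$. That is, we add $\sum_iI(W_i;Z'|Z)$ to $y_0$, and $\sum_{i\ne j}I(S_{ij};Z'|Z)$ to $z_0$. Put $C_\ell=c_\ell+y_\ell$ and $\lambda_\ell=t_\ell+1$.

By the chain rule, the left side of (\ref{eq_peel}) equals
\begin{align}
J=\sum_{\ell=0}^N(o_\ell+z_\ell-\sigma C_\ell).\nonumber
\end{align}
The algorithm and Lemma \ref{Lem_Local} give
\begin{align}\label{eq_A1}
o_\ell\ge t_\ell c_\ell,\qquad\sum_{\ell=0}^Ny_\ell=\rho-T(G).
\end{align}

\emph{Step 1: the relations removed in each phase.} For any $G'$ refining $Z'$,
\begin{align}\label{eq_A2}
R(G')\ge\sum_jI(W_j;S_{\mathcal B\to j}|G')\ge e-\sum_jI(W_j;G'|Z).
\end{align}
Define $\Lambda_{-1}=e$, $\Lambda_\ell=\min\{\Lambda_{\ell-1},R(G_\ell)\}$ and $q_\ell=\Lambda_{\ell-1}-\Lambda_\ell\ge0$. Applying (\ref{eq_A2}) to $G_0,\dots,G_\ell$ gives
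\begin{align}\label{eq_A3}
q_0+\dots+q_\ell\le C_0+\dots+C_\ell\qquad\text{for every }\ell.
\end{align}
Moreover,
\begin{align}\label{eq_A4}
q_\ell\le y_\ell+z_\ell.
\end{align}
For $\ell\ge1$ this follows from $\Lambda_{\ell-1}\le R(G_{\ell-1})$ and Lemma \ref{Lem_Local}. For $\ell=0$ it follows from (\ref{eq_A2}) with $G'=Z'$, together with Lemma \ref{Lem_Local}.

\emph{Step 2: leakage is no denser than the threshold.} Let $\ell\ge1$. The variable $G_{\ell-1}$ is $(t_\ell+\delta,\eta)$-saturated. Apply (\ref{eq_sat}) at every node with $U=G_\ell$, and sum over the nodes:
\begin{align}
o_\ell+z_\ell\le(t_\ell+\delta)C_\ell+m\eta.\nonumber
\end{align}
With (\ref{eq_A1}) and (\ref{eq_A4}), this gives
\begin{align}\label{eq_A5}
q_\ell\le\lambda_\ell y_\ell+\delta C_\ell+m\eta.
\end{align}

\emph{Step 3: summing the phases.} By (\ref{eq_A1}) and (\ref{eq_A4}),
\begin{align}
o_\ell+z_\ell-\sigma C_\ell\ge(t_\ell-\sigma)C_\ell+q_\ell-\lambda_\ell y_\ell.\nonumber
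\end{align}
The weights $t_\ell-\sigma$ are nonnegative and decreasing. So (\ref{eq_A3}) and summation by parts give $\sum_\ell(t_\ell-\sigma)C_\ell\ge\sum_\ell(t_\ell-\sigma)q_\ell$. Therefore,
\begin{align}
J\ge\sum_\ell\big[(\lambda_\ell-\sigma)q_\ell-\lambda_\ell y_\ell\big]=\sum_\ell\big[(2w-1-\sigma)q_\ell-w^2y_\ell+\Delta_\ell\big],\nonumber
\end{align}
where
\begin{align}
\Delta_\ell=(w^2-\lambda_\ell)y_\ell-(2w-1-\lambda_\ell)q_\ell.\nonumber
\end{align}
Since $\lambda_0=2w-1$, we have $\Delta_0=(w-1)^2y_0\ge0$. For $\ell\ge1$ we have $0\le2w-1-\lambda_\ell\le2w$, so (\ref{eq_A5}) gives
\begin{align}
\Delta_\ell\ge(w-\lambda_\ell)^2y_\ell-2w(\delta C_\ell+m\eta)\ge-2w(\delta C_\ell+m\eta).\nonumber
\end{align}

\emph{Step 4: what remains.} The output $G$ is $(\sigma,\eta)$-saturated. By Lemma \ref{Lem_Local},
\begin{align}
\sum_\ell q_\ell=e-\Lambda_N\ge e-R(G)\ge e-(\sigma+1)T(G)-m\eta.\nonumber
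\end{align}
We substitute this and (\ref{eq_A1}) into Step 3, and use the identity
\begin{align}
w^2-(2w-1-\sigma)(\sigma+1)=(w-1-\sigma)^2.\nonumber
\end{align}
Since $\sum_\ell C_\ell\le\sum_iH(W_i)$, we obtain
\begin{align}
J\ge(2w-1-\sigma)e-w^2\rho+(w-1-\sigma)^2T(G)-2w\Big(\delta\sum_iH(W_i)+(N+1)m\eta\Big).\nonumber
\end{align}
Choosing $N$ large, and then $\eta$ small, makes the last term smaller than $\varepsilon$ in absolute value. \hfill$\square$

\section{Proof of Lemma \ref{Lem_Coef}}\label{App_Coef}

We first show by downward induction that
\begin{align}\label{eq_B1}
A_p>0,\qquad1<\frac{B_p}{A_p}\le w-\frac1{h_w}.
\end{align}
For $p=u-2$ we have $w=2$, $A_p=3\gamma_p$ and $B_p=4\gamma_p$, so the ratio is $4/3=2-1/h_2$.

Let $p<u-2$, and put $\theta=B_{p+1}/A_{p+1}\le w-1-1/h_{w-1}$. Since $\gamma_p\ge sA_{p+1}/m$,
\begin{align}\label{eq_B2}
0\le\frac{sB_{p+1}}{m\gamma_p}\le\theta,\qquad0\le\sigma_p\le\theta+\frac{m-1}s,\qquad\kappa_p\le\frac{\theta m}s.
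\end{align}
The first of these gives
\begin{align}
w+\frac1{h_{w-1}}\le\frac{A_p}{\gamma_p}\le2w-1.\nonumber
\end{align}
Now (\ref{eq_B1}) follows, because $w^2>2w-1$ and $w^2/(w+1/h_{w-1})=w-1/h_w$.

Next we prove (\ref{eq_cond}). For $p=u-2$ we have $\sigma_p=\kappa_p=0$. For $p<u-2$ we have $2\le w-1\le\mu$, so that $2\mu h_\mu\ge6$. If $s\ge2k\mu h_\mu^2$, then (\ref{eq_B2}) gives
\begin{align}
w-1-\sigma_p\ge\frac1{h_\mu}-\frac ks\ge\frac5{6h_\mu},\qquad\kappa_p\le\frac{\mu k}s\le\frac1{2h_\mu^2}<\Big(\frac5{6h_\mu}\Big)^2.\nonumber
\end{align}

Finally, let $f_p=(u-p)A_p-B_p$, so that $f_{u-1}=0$. By (\ref{eq_coef}),
\begin{align}
f_p=\gamma_pw(w-1)-\frac{swB_{p+1}}m=\frac{w(w-1)}{m(m-1)}+\frac{sw}mf_{p+1}.\nonumber
\end{align}
Multiplying by $\binom mw$ gives
\begin{align}
\binom mwf_p=\binom{m-2}{w-2}+s\binom{m-1}{w-1}f_{p+1}.\nonumber
\end{align}
Hence $\binom kuf_0=\sum_{p=0}^{u-2}s^p\binom{k-2-p}{u-2-p}$, which equals $\beta(\mu)$ by (\ref{eq_casc}). \hfill$\square$

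\end{document}
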